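# Sums of sets of positive singular measure

Claude

*Autonomous unpublished manuscript*

## Abstract

Given an $s$-Ahlfors regular probability measure $\mu$ on $[0,1]$, we prove that
$$|E_1+\cdots+E_n|\ \ge\ \prod_{j=1}^n\mu(E_j)^{1/(ns)}$$
for all Borel sets $E_j$, as soon as $n$ exceeds a threshold depending only on the regularity constants. The exponent is optimal. For a self-similar or self-conformal measure on $[0,1]$, with arbitrary overlaps, the inequality holds for some $n$ if and only if $\mu(B(x,r))=O(r^s)$. This extends inequalities of Brown and Moran, Hajela and Seymour, and others, which require independent digits in an integer base. The proof rests on a martingale coupling that keeps the sum of many singular random variables exactly constant.

We deduce two theorems of Steinhaus type. For a self-similar measure on $\mathbb R^d$ that is not carried by a hyperplane, the sum of a fixed number of sets of positive measure always has interior points. On the line, every $s$-set with positive lower density generates $\mathbb R$ as a group.

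## 1. Introduction

Let $|E|$ denote the Lebesgue measure of $E\subset\mathbb R^d$, and $nE$ the $n$-fold sum $E+\cdots+E$. By a theorem of Steinhaus, the sum of two sets of positive Lebesgue measure has interior points. Some singular measures keep this property when more summands are allowed. The classical example is the natural measure $\mu$ on the middle-thirds Cantor set, for which
$$(1)\qquad |E+F|\ \ge\ \big(\mu(E)\mu(F)\big)^{\log 3/\log 4}$$
for all Borel sets $E,F$; see [5], [13]. Following Brown and Moran, call a measure *basic* if every Borel set of positive measure generates the ambient group. By (1), the Cantor measure is basic.

The known proofs of (1) and its relatives proceed by induction on digits. They need the digits to be independent and the base to be an integer. As far as we know, it has remained open whether an analogue of (1) holds for general self-similar or Ahlfors regular measures, and even whether all such measures are basic. We settle both questions on the line, with the optimal exponent. The hypothesis we use involves no arithmetic.

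*Definition* 1.1. A *model* for a probability measure $\mu$ on $\mathbb R^d$ consists of a probability space $(\Omega,P)$, a random vector $X$ with distribution $\mu$, and a refining sequence of finite partitions $\mathcal W_0=\{\Omega\},\mathcal W_1,\dots$ into events of positive probability, such that $\operatorname{diam}X(w)\le 2^{-k}$ for $w\in\mathcal W_k$. The elements of $\mathcal W_k$ are the *cells of generation* $k$. We say that $\mu$ is $(A,s)$-*diffuse* if it has a model in which
$$(2)\qquad P\big(\operatorname{dist}(X,H)\le \varepsilon 2^{-k}\ \big|\ w\big)\ \le\ A\varepsilon^s$$
for all $k\ge0$, $w\in\mathcal W_k$, $\varepsilon>0$ and all affine hyperplanes $H$. (On the line, a hyperplane is a point.) We say that $\mu$ is *diffuse* if some dilate of it is $(A,s)$-diffuse for some $A,s>0$.

Condition (2) is a version of the absolute decay condition of [15] in which the images of different cells may overlap freely. Call a probability measure on the line $s$-*regular* if its support has diameter at most $1$ and $C^{-1}r^s\le\mu(B(x,r))\le Cr^s$ for $x$ in the support and $0<r\le1$. Such a measure is $(A,s)$-diffuse. Self-similar measures not carried by a hyperplane are diffuse, and so are doubling measures on uniformly perfect compact subsets of the line; see Section 2.

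THEOREM 1.1 (the Sum Set Theorem). *For $A\ge1$ and $0<s\le1$ there is $N=N(A,s)$ with the following property. If $n\ge N$ and $\mu_1,\dots,\mu_n$ are $(A,s)$-diffuse measures on $\mathbb R$, then all Borel sets $E_1,\dots,E_n$ satisfy*
$$(3)\qquad |E_1+\cdots+E_n|\ \ge\ \prod_{j=1}^n\mu_j(E_j)^{1/(ns)}.$$

For the Cantor measure and $n=2$, the exponent in (3) is the one in (1). The exponent is sharp: with $\mu_j=\mu$ and $E_j=B(x,r)$, inequality (3) gives $\mu(B(x,r))\le(2nr)^s$. For dynamically defined measures, this is the only obstruction.

COROLLARY 1.2. *Let $\mu$ be a self-similar or self-conformal measure on $[0,1]$, with no separation condition, and let $0<s\le1$. The following are equivalent:*

(i) *There is $C$ such that $\mu(B(x,r))\le Cr^s$ for all $x$ and $r$.*

(ii) *For some $n$, inequality* (3) *holds for all Borel sets, with $\mu_1=\cdots=\mu_n=\mu$.*

*Unless $\mu$ is a point mass, both hold for some $s>0$.*

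In higher dimensions we obtain an explicit exponent, which is not optimal.

THEOREM 1.3. *If $n\ge N(A,s,d)$ and $\mu_1,\dots,\mu_n$ are $(A,s)$-diffuse measures on $\mathbb R^d$, then all Borel sets $E_1,\dots,E_n$ satisfy*
$$|E_1+\cdots+E_n|\ \ge\ c_d\prod_{j=1}^n\mu_j(E_j)^{4d/(ns)},$$
*where $c_d>0$ depends only on $d$.*

COROLLARY 1.4. *For every diffuse measure $\mu$ on $\mathbb R^d$ there is $n$ such that the sum of any $n$ Borel sets of positive $\mu$-measure has interior points. In particular $\mu$ is basic, and it vanishes on every coset of a proper Borel subgroup.*

The number of summands does not depend on the sets, however small their measure. The next result needs no ambient measure and no uniformity. An $s$-*set* is a Borel set of positive and finite Hausdorff measure $\mathcal H^s$.

THEOREM 1.5. *Let $E\subset\mathbb R$ be an $s$-set, $0<s\le1$, and suppose that*
$$\liminf_{r\to0}\ r^{-s}\,\mathcal H^s(E\cap B(x,r))>0$$
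*for all $x$ in a subset of $E$ of positive $\mathcal H^s$-measure. Then $nE$ contains an interval for some $n$.*

For $s<1$ the density hypothesis cannot be dropped; see Example 8.2. Theorem 1.1 also has a finite form.

COROLLARY 1.6. *Let $0<s\le 1$, and let $K\subset\{1,\dots,T\}$ satisfy $C^{-1}R^s\le\#(K\cap[a-R,a+R])\le CR^s$ for $a\in K$ and $1\le R\le T$. There are $n$ and $c>0$, depending only on $C$ and $s$, such that every $F\subset K$ satisfies $\#(nF)\ge c\,(\#F)^{1/s}$.*

Our main tool is a coupling. Its simplest consequence says that sufficiently many diffuse measures are *jointly mixable*, in the terminology of [21].

THEOREM 1.7. *If $n\ge N(A,s,d)$ and $\mu_1,\dots,\mu_n$ are $(A,s)$-diffuse measures on $\mathbb R^d$, then there are random vectors $X_j$ with distributions $\mu_j$ whose sum $X_1+\cdots+X_n$ is constant.*

1.1. *Background.* Inequality (1) is due to Brown and Moran [5] and to Hajela and Seymour [13]. It sharpened a result of Talagrand and is tied to a theorem of Woodall [22] on subsets of the discrete cube. Brown, Keane, Moran and Pearce [4] treated Cantor measures whose ratio is the reciprocal of an integer. Brown and Williamson [7] treated binary digits produced by a biased coin, and Brown [3] allowed other integer bases and varying coins. Gonçalves and Radchenko [12] recently proved the sharp inequality for sums of subsets of $\{0,\dots,m\}^d$. Where these results apply, they need far fewer summands than ours.

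Riesz products are basic [6]. So is any measure with an absolutely continuous convolution power, but this criterion misses many self-similar measures, the Cantor measure among them.

Without independence of the digits, the known general results concern dimension. Lindenstrauss, Meiri and Peres [17] proved that for an ergodic $\times p$-invariant measure of positive entropy, the dimension of a sum of $n$ sets of positive measure tends to $1$. In that generality, all the sums may be Lebesgue null. For a regular set of integers $K$ as in Corollary 1.6, Tyrrell [20] found the correct order of the growth exponent of $K+K$. Corollary 1.6 uses more summands, and applies to every subset of $K$.

Intervals in sums of compact sets are usually obtained from thickness; see Astels [1], Cabrelli, Hare and Molter [8], and Feng and Wu [11]. These theorems do not imply Corollary 1.4, because a set of full measure need not contain any thick compact set (Example 8.1).

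We use several known devices. The analysis of a sum through the conditional distributions of dependently coupled summands appears in [17]. Our rounding step is the Shapley–Folkman lemma [19], which Kominers [16] applied to sums of thick sets. Martingales of measures driven by affine tilts are familiar from Eldan's stochastic localization [9]. Finally, we argue by induction on scales for a best constant, as is common in harmonic analysis.

1.2. *Overview.* Section 2 gives examples of diffuse measures and derives Corollary 1.2. Section 3 deduces the other applications from Theorems 1.1 and 1.3.

Section 4 constructs the coupling. We reveal the cells containing $n$ random points, one generation at a time, while holding the sum of their conditional means fixed. At each step all but $d$ of the points can be assigned to cells without changing this sum. The remaining $d$ points create an error of mean zero, which is cancelled by slightly tilting the distributions of the others. The process stops only when those distributions have too little variance to absorb the error.

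In Section 5 we run this process with the measures conditioned on the sets $E_j$. It either reaches its target or stops at a smaller copy of the original problem. Section 6 proves Theorem 1.1: passing to the smaller copy costs a factor $n^{1/2}$, and a preliminary splitting of the sets gains a factor $n^{3/4}$. Section 7 proves Theorem 1.3, and Section 8 contains examples and questions.

Throughout, $r_k=2^{-k}$, and $B(x,r)$ is a closed ball. Sums of Borel sets are analytic, hence Lebesgue measurable.

## 2. Diffuse measures and proof of Corollary 1.2

LEMMA 2.1. *Suppose that a model for $\mu$ satisfies $P(\operatorname{dist}(X,H)>\eta r_k\mid w)\ge\kappa$ for all $k$, all $w\in\mathcal W_k$ and all hyperplanes $H$, where $\eta,\kappa\in(0,1)$. Then it satisfies* (2) *for some $A,s>0$.*

*Proof.* Fix $H$, and call $v\in\mathcal W_t$ *close* if $\operatorname{dist}(X(v),H)\le r_t$. Ancestors of close cells are close. Choose $h$ with $2r_h\le\eta$. On a close cell of generation $t+h$ we have $\operatorname{dist}(X,H)\le\eta r_t$. Hence, given any cell of generation $t$, these cells have total probability at most $1-\kappa$. By induction,
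$$P(\operatorname{dist}(X,H)\le r_{k+ih}\mid w)\le(1-\kappa)^i\qquad(w\in\mathcal W_k,\ i\ge0).$$
This gives (2) with $2^{-hs}=1-\kappa$ and $A=(1-\kappa)^{-1}$. □

We quote a standard system of nested cubes. The statement follows from [14, Thm. 2.1] by reindexing the generations.

LEMMA 2.2. *There is an absolute constant $0<c_0<1$ such that every nonempty compact $K\subset\mathbb R$ of diameter at most $1$ has refining finite Borel partitions $\mathcal Q_0=\{K\},\mathcal Q_1,\dots$ with the following property. Each $Q\in\mathcal Q_k$ has diameter at most $r_k$ and contains $K\cap B(z_Q,c_0r_k)$ for some $z_Q\in K$.*

Recall that a compact set $K$ with more than one point is *uniformly perfect* if, for some $c>0$, every $x\in K$ and $0<r\le\operatorname{diam}K$ admit $y\in K$ with $cr\le|x-y|\le r$.

By a *self-conformal measure* we mean the distribution of $X(\omega)=\lim f_{\omega_1}\circ\cdots\circ f_{\omega_k}(x)$. Here the $f_i$ are finitely many $C^{1+\alpha}$ contractions of a compact interval with nonvanishing derivatives, and $\omega$ is drawn from the Gibbs measure $P$ of a Hölder potential on the full shift [2]. *Self-similar measures* on $\mathbb R^d$ are defined in the same way, using similarities and independent, identically distributed symbols of positive probability.

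PROPOSITION 2.3. *An $s$-regular measure on $\mathbb R$ is $(A,s)$-diffuse, with $A$ depending only on its regularity constants. The following measures are also diffuse:*

(i) *a doubling measure on a uniformly perfect compact subset of $\mathbb R$;*

(ii) *a self-conformal measure on $\mathbb R$ that is not a point mass;*

(iii) *a self-similar measure on $\mathbb R^d$ that is not carried by a hyperplane.*

*Proof.* For an $s$-regular measure, take the cubes of its support as cells. A cube of generation $k$ has mass at least $C^{-1}(c_0r_k)^s$, and an interval of length $2\varepsilon r_k$ has mass at most $C(2\varepsilon r_k)^s$. This gives (2).

In the other cases, dilate so that the support has diameter $1$. For (i), use the cubes again. Each $Q\in\mathcal Q_k$ contains a point $y$ with $cr_k\le|y-z_Q|\le c_0r_k/2$, for a fixed $c>0$. By doubling, the balls of radius $cr_k/4$ about $y$ and $z_Q$ each carry a fixed proportion of $\mu(Q)$. Lemma 2.1 applies.

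For (ii) and (iii), let $f_u$ be the composition along a word $u$, and put $\lambda_u=\sup\|f_u'\|$. Take as cells of generation $k$ the cylinders $[u]$ for which $u$ is minimal with $\lambda_u\le r_k$. Then $\lambda_u\ge cr_k$. Bounded distortion and the Gibbs property give
$$(4)\qquad C^{-1}\lambda_u|x-y|\le|f_u(x)-f_u(y)|\le\lambda_u|x-y|,\qquad C^{-1}f_u\mu\le P(X\in\cdot\mid[u])\le Cf_u\mu .$$
The support of $\mu$ contains $d+1$ affinely independent points. So there are $\eta,\kappa>0$ such that $\mu$ puts mass at least $\kappa$ outside the $\eta$-neighborhood of any hyperplane. By (4) this property passes to all cells, and Lemma 2.1 applies. □

*Proof of Corollary* 1.2. If (i) holds, then (4) shows that the model just constructed satisfies (2) with the same $s$. Theorem 1.1 then gives (ii). The converse follows by taking the $E_j$ to be a ball. The last assertion follows from Proposition 2.3 and the case $k=0$ of (2). □

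## 3. Intervals in sum sets and proof of Theorem 1.5

*Proof of Corollary* 1.4. By Theorem 1.3, a sum of $N$ sets of positive $\mu$-measure has positive Lebesgue measure. By Steinhaus's theorem, a sum of $2N$ such sets has interior points. The remaining assertions follow, since no proper subgroup of $\mathbb R^d$ has interior points. □

*Proof of Theorem* 1.5. We construct a diffuse measure that gives positive mass to $E$. Let $\mu=\mathcal H^s|_E$. The upper density of $\mu$ is finite almost everywhere [18, Thm. 6.2]. Hence there is a compact $K\subset E$, of diameter at most $1$, with $\mu(K)>0$ and
$$C^{-1}r^s\le\mu(B(x,r))\le Cr^s\qquad(x\in K,\ 0<r\le1).$$

Take the cubes of $K$ from Lemma 2.2. For $Q\in\mathcal Q_k$, let $p(Q)$ be the supremum of $\sum_i r_{k_i}^s$ over finite disjoint families of cubes $Q_i\subset Q$ with $Q_i\in\mathcal Q_{k_i}$ and $k_i\ge k$. For any such family, the balls $B(z_{Q_i},c_0r_{k_i}/2)$ are disjoint and lie in $B(z_Q,2r_k)$. Comparing their $\mu$-measures gives
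$$r_k^s\le p(Q)\le C'r_k^s .$$
Also, $p(Q)$ is at least the sum of $p(Q')$ over the children $Q'$ of $Q$.

Descend the tree of cubes at random, starting from $K$. From $Q\in\mathcal Q_k$, move to the child $Q'$ with probability $p(Q')/p(Q)$. With the remaining probability, stop and choose $X$ uniformly in $[z_Q,z_Q+r_{k+1}]$. If the descent never stops, let $X\in K$ be the limit of the points $z_Q$. Since $\mu(Q)\le Cp(Q)$, each generation is reached with probability at least $\mu(K)/(Cp(K))$. Thus $P(X\in K)>0$.

The cells of generation $t$ are of two kinds. Either the descent reaches a given $Q\in\mathcal Q_t$, or it stops at a given earlier cube and $X$ falls in a given one of the equal pieces of length $r_t$ of the corresponding interval. After discarding null cells, we have a model for the distribution of $X/2$.

We check the hypothesis of Lemma 2.1. It is clear for cells of the second kind. Condition on reaching $Q\in\mathcal Q_k$, fix $y\in\mathbb R$, and consider the event $|X-y|\le r_{k+h}/8$.

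- If the descent stops before generation $k+h$, then $X$ is uniform on an interval of length at least $r_{k+h}$, and the event has probability at most $1/4$.
- Otherwise, the event requires reaching a cube $Q'\in\mathcal Q_{k+h}$ with $|z_{Q'}-y|\le2r_{k+h}$. There are boundedly many of these, and each is reached with probability at most $C'2^{-hs}$.

For a large fixed $h$, the total is at most $1/2$. So the distribution of $X$ is diffuse, and Corollary 1.4 applies to $K$. □

*Proof of Corollary* 1.6. Let $a$ be uniform on $K$, and let $Y$ be independent of $a$, with a fixed $s$-regular distribution on $[0,1]$. The distribution $\mu$ of $(a+Y)/T$ is $s$-regular, with constants depending only on $C$ and $s$. The set $E=(F+[0,1])/T$ satisfies
$$\mu(E)\ge \#F/(CT^s),\qquad |nE|\le n\,\#(nF)/T .$$
Theorem 1.1 gives $\#(nF)\ge n^{-1}C^{-1/s}(\#F)^{1/s}$. □

## 4. Couplings with a prescribed sum

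*Notation.* Fix $n$ models in $\mathbb R^d$. We write $P$, $X$ and $\mathcal W_k$ for all of them; the index $j$ on an event or a measure shows which model is meant. For a probability measure $\pi$ on one of these spaces, let $b(\pi)=\int X\,d\pi$, and let $\operatorname{Cov}(\pi)$ be the covariance matrix of $X$ under $\pi$. Put $D=20(d+1)$.

LEMMA 4.1 (Shapley–Folkman). *Let $\Delta_1,\dots,\Delta_n$ be simplices, each with an affine map $b$ to $\mathbb R^d$. If $(\rho_j)$ is an extreme point of the polytope $\{(\rho_j)\in\prod\Delta_j:\sum b(\rho_j)=y\}$, then all but at most $d$ of the $\rho_j$ are vertices.*

*Proof.* Otherwise $d+1$ of the $\rho_j$ can each be moved both ways along a segment. Some nontrivial linear combination of these motions preserves $\sum b(\rho_j)$, contradicting extremality. □

The next lemma does not use (2).

LEMMA 4.2 (the Coupling Lemma). *Let $\nu_j$ be a probability measure carried by an event $E_j$ with $\operatorname{diam}X(E_j)\le r_l$, for $j=1,\dots,n$. Put $x=\sum b(\nu_j)$, and let $|u|\le r_l$ and $L>l$. Then on some finite probability space there are a random point $z\in\{x+u,x-u\}$, a random integer $\tau\in(l,L]$, random cells $v_j\in\mathcal W_\tau$ and random probability measures $\pi_j$ such that:*

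(i) $\mathbf E\,\pi_j=\nu_j$;

(ii) $\nu_j(v_j)>0$ *and* $\frac12\nu_j(\cdot\mid v_j)\le\pi_j\le2\nu_j(\cdot\mid v_j)$;

(iii) $|z-\sum b(\pi_j)|\le2(d+1)r_\tau$;

(iv) *either $\tau=L$, or $\sum\operatorname{Cov}(\pi_j)$ has an eigenvalue at most $(D+d)r_\tau^2$.*

*Proof.* Let $z=x+\zeta u$, where $\zeta$ is a uniform random sign, and put $\pi_j^l=\nu_j$. We perform steps $t=l+1,l+2,\dots$. At the start of step $t$, the measure $\pi_j^{t-1}$ is carried by an event whose image under $X$ has diameter at most $r_{t-1}$. The sum $\sum b(\pi_j^{t-1})$ equals $x$ at the first step, and equals $z$ at all later steps.

*Rounding.* Let $\Delta_j$ be the simplex whose vertices are the measures $\pi_j^{t-1}(\cdot\mid v)$, for $v\in\mathcal W_t$ of positive $\pi_j^{t-1}$-measure. Then $\pi_j^{t-1}\in\Delta_j$. Consider the polytope of Lemma 4.1 with $y=\sum b(\pi_j^{t-1})$. Choose a random extreme point $(\rho_j)$ of it with mean $(\pi_j^{t-1})$.

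Let $J$ be the set of $j$ for which $\rho_j$ is a vertex, and put $\rho_j'=\rho_j$ for $j\in J$. For each of the at most $d$ other indices, choose a random vertex $\rho_j'$ with mean $\rho_j$. At the first step, all these choices are made independently of $\zeta$. Define
$$\xi=z-\sum_j b(\rho_j'),\qquad V=\sum_{j\in J}\operatorname{Cov}(\rho_j).$$
Then $|\xi|\le(d+1)r_{t-1}=2(d+1)r_t$.

Let $\mathcal G$ be the $\sigma$-algebra generated by $(\rho_j)$ and the earlier steps. It includes $\zeta$ except at the first step. Both $J$ and $V$ are $\mathcal G$-measurable, and
$$(5)\qquad\mathbf E(\xi\mid\mathcal G)=0 .$$

*Stopping.* If $t=L$, or if $V$ has an eigenvalue less than $Dr_t^2$, stop. Put $\tau=t$ and $\pi_j=\pi_j^t=\rho_j'$, and let $v_j\in\mathcal W_t$ be the cell that carries $\rho_j'$.

*Tilting.* Otherwise, put $\theta=V^{-1}\xi$, so that $|\theta|\le1/(10r_t)$. Define
$$(6)\qquad \pi_j^t=\big(1+\langle\theta,X-b(\rho_j)\rangle\big)\rho_j\quad(j\in J),\qquad\pi_j^t=\rho_j'\quad(j\notin J).$$
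For $j\in J$, the measure $\rho_j$ is carried by a cell of generation $t$. So the factor in (6) lies in $[\frac9{10},\frac{11}{10}]$, and $\pi_j^t$ is a probability measure with $b(\pi_j^t)=b(\rho_j)+\operatorname{Cov}(\rho_j)\theta$. Therefore
$$\sum_j b(\pi_j^t)=\sum_j b(\rho_j')+V\theta=z,$$
and we may pass to the next step.

The decision to stop is $\mathcal G$-measurable. By (5), we have $\mathbf E(\pi_j^t\mid\mathcal G)=\rho_j$ whether we stop or tilt. So each step preserves the expectation of each measure, which proves (i). The bound on $\xi$ gives (iii). Each index outside $J$ contributes at most $r_\tau^2$ to the variance in any direction, which gives (iv).

Finally, the density of $\pi_j$ with respect to $\nu_j(\cdot\mid v_j)$ is a constant times the product of the factors (6) applied at steps $t<\tau$. On $v_j$, the factor from step $t$ varies by at most $2^{t-\tau}/10$. Hence the ratio of any two values of the density is at most
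$$\prod_{t<\tau}\big(1+2^{t-\tau}/9\big)<2 .$$
Since the density has integral $1$, this proves (ii). □

*Proof of Theorem* 1.7. Apply Lemma 4.2 with $\nu_j=P$, $l=0$ and $u=0$. Choose $\varepsilon$ with $A\varepsilon^s=1/2$. By (2) and (ii), the variance of $X$ under $\pi_j$ is at least $\varepsilon^2r_\tau^2/4$ in every direction. So if $n>4(D+d)/\varepsilon^2$, then (iv) forces $\tau=L$.

Now sample $\omega_j$ from $\pi_j$. By (i), $X(\omega_j)$ has distribution $\mu_j$. By (iii), the sum of these vectors is within $(n+2d+2)r_L$ of $x$. Let $L\to\infty$, and take a weak limit point of the joint distributions. □

## 5. Cells of high density

*Notation.* From now on the models satisfy (2). The letters $c$ and $C$ denote positive constants that depend only on $A$, $s$ and $d$. In particular, they do not depend on $n$.

Fix $\delta>0$. For a tuple $E=(E_1,\dots,E_n)$ of nonempty events, let $S(E)$ be the open $\delta$-neighborhood of $X(E_1)+\cdots+X(E_n)$. Define
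$$M_E(z)=\sup_{\rho>0}\frac{|S(E)\cap B(z,\rho)|}{|B(z,\rho)|}.$$
Note that $M_E=1$ on $S(E)$. The Hardy–Littlewood maximal inequality says that
$$(7)\qquad |S(E)|\ \ge\ 3^{-d}\lambda\,\big|\{M_E\ge\lambda\}\big|\qquad(\lambda>0).$$
If $F_j\subset E_j$ are nonempty and $\sum X(F_j)\subset B(z,R)$, then
$$(8)\qquad M_E(z)\ \ge\ \min\Big\{1,\frac{|S(F)|}{|B(z,2R)|}\Big\}.$$
Indeed, if $\delta>R$ then $z\in S(E)$, and otherwise $S(F)\subset S(E)\cap B(z,2R)$.

The next lemma says that a typical point of an event never lies in a cell where the event is unusually sparse.

LEMMA 5.1. *In one model, let $U$ be a union of cells of generation $l$, and let $E\subset U$ have positive probability. Denote by $w_k(\omega)$ the cell of generation $k$ containing $\omega$, and put*
$$g(\omega)=\sup_{k\ge l}\ \log^+\frac{P(E\mid U)}{P(E\mid w_k(\omega))}.$$
*Then $\int g\,dP(\cdot\mid E)\le1$.*

*Proof.* For $t>0$, the set $U\cap\{g>t\}$ is a disjoint union of cells $v\subset U$ with $P(E\cap v)<e^{-t}P(E\mid U)P(v)$. Summing over these cells gives $P(g>t\mid E)\le e^{-t}$. Now integrate over $t$. □

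PROPOSITION 5.2. *For each $j$, let $U_j$ be a union of cells of generation $l$, and let $E_j\subset U_j$ satisfy $P(E_j)>0$ and $\operatorname{diam}X(E_j)\le r_l$. Put $x=\sum b(P(\cdot\mid E_j))$, and let $|u|\le r_l$. Then one of the points $z=x\pm u$ has the following property.*

*Either $z\in S(E)$, or there are $\tau>l$, cells $v_j\in\mathcal W_\tau$, events $F_j\subset E_j\cap v_j$, points $y_j$, numbers $\sigma_j\ge0$ and a unit vector $\mathbf e$ such that:*

(i) $\prod P(F_j\mid v_j)^{1/n}\ge\frac18\prod P(E_j\mid U_j)^{1/n}$;

(ii) $|X-y_j|\le r_\tau$ *and* $|\langle X-y_j,\mathbf e\rangle|\le\sigma_j$ *on* $F_j$;

(iii) $|z-\sum y_j|\le2(d+1)r_\tau$ *and* $\sum\sigma_j\le C\sqrt n\,r_\tau$.

*Proof.* Apply Lemma 4.2 to $\nu_j=P(\cdot\mid E_j)$, with $L$ so large that $(n+2d+2)r_L<\delta$. Let $g_j$ be the function of Lemma 5.1 for $E_j\subset U_j$. Since $\mathbf E\,\pi_j=\nu_j$, there is an outcome for which $\frac1n\sum\int g_j\,d\pi_j\le1$. Fix such an outcome. As $\pi_j$ is carried by $v_j$, we obtain
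$$(9)\qquad\prod P(E_j\mid v_j)^{1/n}\ \ge\ e^{-1}\prod P(E_j\mid U_j)^{1/n}.$$

Put $y_j=b(\pi_j)$. Then $|X-y_j|\le r_\tau$ on $v_j$. If $\tau=L$, Lemma 4.2(iii) shows that $z\in S(E)$.

Otherwise, let $\mathbf e$ be a unit eigenvector for the eigenvalue in Lemma 4.2(iv). Let $\sigma_j$ be twice the standard deviation of $\langle X,\mathbf e\rangle$ under $\pi_j$. By Cauchy–Schwarz, $\sum\sigma_j\le2\sqrt{(D+d)n}\,r_\tau$. Define
$$F_j=E_j\cap v_j\cap\{|\langle X-y_j,\mathbf e\rangle|\le\sigma_j\}.$$
By Chebyshev's inequality, $\pi_j(F_j)\ge3/4$. Lemma 4.2(ii) then gives $P(F_j\mid v_j)\ge\frac38P(E_j\mid v_j)$. Together with (9), this proves (i), since $3/(8e)>1/8$. □

## 6. The Sum Set Theorem

In this section $d=1$. A *configuration of generation* $k$ is a choice of cells $w_j\in\mathcal W_k$ and of events $E_j\subset w_j$ of positive probability, for $j=1,\dots,n$. Its *weight* and its *center* are
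$$G=r_k\prod_{j=1}^nP(E_j\mid w_j)^{1/(ns)},\qquad x=\sum_{j=1}^n b\big(P(\cdot\mid E_j)\big).$$
Let $\gamma$ be the largest number in $[0,1]$ such that
$$(10)\qquad|S(E)|\ge\gamma G$$
for all configurations of all generations. Since $G\le1$ and $|S(E)|\ge2\delta$, we have $\gamma>0$. We shall show that $\gamma=1$ when $n$ is large, regardless of $\delta$.

LEMMA 6.1. *Consider a configuration of generation $k$, with weight $G$ and center $x$. Suppose that $l\ge k$ and $\operatorname{diam}X(E_j)\le r_l$ for all $j$. Then*
$$M_E(z)\ \ge\ \frac{c\,\gamma G}{\sqrt n\,r_l}$$
*on a subset of $B(x,r_l)$ of measure at least $r_l$.*

*Proof.* Let $U_j\subset w_j$ be the union of the cells of generation $l$ that meet $E_j$. Its image under $X$ lies within $2r_l$ of a point. So (2) gives $P(U_j\mid w_j)\le A(2r_l/r_k)^s$, and hence
$$\Phi\stackrel{\rm def}{=}\prod P(E_j\mid U_j)^{1/(ns)}\ \ge\ cG/r_l .$$

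Given $|u|\le r_l$, let $z=x\pm u$ be the point supplied by Proposition 5.2. If $z\in S(E)$, then $M_E(z)=1\ge\gamma\Phi$. Otherwise the events $F_j\subset v_j$ form a configuration of generation $\tau$, with weight at least $8^{-1/s}r_\tau\Phi$. By (10),
$$|S(F)|\ge c\gamma r_\tau\Phi .$$
Because $d=1$, parts (ii) and (iii) of the proposition show that $\sum X(F_j)\subset B(z,C\sqrt n\,r_\tau)$. By (8), and since $\gamma\Phi\le1$, we get $M_E(z)\ge c\gamma\Phi/\sqrt n$.

Thus the asserted bound holds on a set which, together with its reflection about $x$, covers $B(x,r_l)$. □

LEMMA 6.2. *Let $n$ be sufficiently large in terms of $s$, and consider a configuration $E$ of generation $k$ and weight $G$. There are $l>k$, a number $\eta>0$, and configurations $E^{(1)},\dots,E^{(q)}$ in the same cells, such that:*

(i) $E_j^{(i)}\subset E_j$ *and* $\operatorname{diam}X(E_j^{(i)})\le r_l$;

(ii) *their centers are at mutual distances at least $2r_l$;*

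(iii) *each has weight at least $\eta G$, and $q\eta\ge cn^{3/4}$.*

*Proof.* Let $\alpha_j$ be the distribution of $X$ given $E_j$. It has no atoms, by (2). An $l$-*interval* is a half-open dyadic interval of length $r_l$. Call $j$ *spread at level* $l$ if any five consecutive $l$-intervals have total $\alpha_j$-mass less than $1/2$. No index is spread at level $k$. Every index becomes spread at some level, and stays spread at all later levels.

Put $m=\lceil n^{3/4}\rceil$, and let $l>k$ be the first level at which at least $m$ indices are spread. Choose a set $J$ of exactly $m$ indices that are spread at level $l$, including all those that are spread at level $l-1$.

For each $j$, let $I_j$ be an $l$-interval of largest $\alpha_j$-mass. If $j\notin J$, then some ten $l$-intervals carry half of $\alpha_j$, so $\alpha_j(I_j)\ge1/20$. If $j\in J$, call an $l$-interval *far* when its distance from $I_j$ is at least $2r_l$. The far intervals have total mass greater than $1/2$. Let $I_j'$ be one of largest mass, and put
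$$a=\min_{j\in J}\alpha_j(I_j').$$
Then also $\alpha_j(I_j)\ge a$ for $j\in J$.

Any choice of $l$-intervals $\tilde I_j$ of positive mass defines a configuration $E_j\cap X^{-1}(\tilde I_j)$. It satisfies (i) and has weight $G\prod\alpha_j(\tilde I_j)^{1/(ns)}$. For $j\notin J$ we always choose $I_j$.

*Case* 1: $a\ge n^{-4}$. For each $j\in J$, start with the leftmost of $I_j,I_j'$. Switch these to the other interval, one index at a time. Each switch moves the center to the right by at least $2r_l$. We obtain $q=m+1$ configurations, with
$$\eta=20^{-1/s}\,n^{-4m/(ns)} .$$
Since $(m\log n)/n\to0$, we have $\eta\ge c$ for large $n$.

*Case* 2: $a<n^{-4}$. Let $j_0\in J$ attain the minimum, and let $a=p_1\ge p_2\ge\cdots$ be the masses of its far intervals. Their sum exceeds $1/2$, whereas $\sum_h1/(4h^2)<1/2$. So $p_h\ge1/(4h^2)$ for some $h$. Then $a\ge1/(4h^2)$, and therefore $h>n^2/2$.

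Among the first $h$ far intervals, select $q\ge h/3$ whose mutual distances are at least $2r_l$. Use these in turn for the index $j_0$, and use $I_j$ for all other indices. If $n$ is so large that $m\le ns/4$, we may take
$$\eta=20^{-1/s}(4h^2)^{-m/(ns)}\ \ge\ c\,h^{-1/2}.$$
Thus $q\eta\ge c\sqrt h\ge cn$. □

*Proof of Theorem* 1.1. Take any configuration $E$, of weight $G$, and split it by Lemma 6.2. Apply Lemma 6.1 to each $E^{(i)}$. We have $M_E\ge M_{E^{(i)}}$, and the intervals of radius $r_l$ about the centers have disjoint interiors. Hence
$$M_E\ \ge\ \frac{c\,\gamma\eta G}{\sqrt n\,r_l}$$
on a set of measure at least $qr_l$. By (7),
$$|S(E)|\ \ge\ c\,\frac{q\eta}{\sqrt n}\,\gamma G\ \ge\ c\,n^{1/4}\gamma G .$$
If $n\ge N(A,s)$, the right side is at least $2\gamma G$. So (10) holds with $2\gamma$ in place of $\gamma$. Since $\gamma$ is positive and maximal in $[0,1]$, it must equal $1$.

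Now let $K_j\subset\mathbb R$ be compact sets with $\mu_j(K_j)>0$. Apply (10) to the configuration of generation $0$ given by the events $X^{-1}(K_j)$. It shows that the $\delta$-neighborhood of $K_1+\cdots+K_n$ has measure at least $\prod\mu_j(K_j)^{1/(ns)}$. Letting $\delta\downarrow0$ proves (3) for compact sets, and inner regularity gives the general case. □

## 9. Higher dimensions

When $d>1$, Proposition 5.2 confines the sets $X(F_j)$ in one direction only. To make up for this we use (2) a second time, at the cost of a larger exponent.

*Proof of Theorem* 1.3. Put $\beta=4d/s$. For a configuration of generation $k$, write $\Phi=\prod P(E_j\mid w_j)^{1/n}$, and now define its weight to be $G=r_k^d\Phi^\beta$. As before, let $\gamma\in(0,1]$ be the largest constant for which (10) holds for all configurations.

Fix a configuration with center $x$, and let $|u|\le r_k$. Apply Proposition 5.2 with $l=k$ and $U_j=w_j$. We claim that the resulting point $z=x\pm u$ satisfies
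$$(11)\qquad M_E(z)\ \ge\ \min\{1,\ c\,n^{d/2}\gamma\Phi^\beta\}.$$
This is clear if $z\in S(E)$.

Otherwise, choose $t\ge\tau$ with $r_t\le r_\tau/\sqrt n<2r_t$. Let $U_j'\subset v_j$ be the union of the cells of generation $t$ that meet $F_j$. Its image under $X$ lies within $\sigma_j+r_t$ of a hyperplane. By (2) and the inequality between the arithmetic and geometric means,
$$\prod P(U_j'\mid v_j)^{1/n}\ \le\ A\Big(\frac1n\sum_j\frac{\sigma_j+r_t}{r_\tau}\Big)^s\ \le\ Cn^{-s/2}.$$
Choose a cell $v_j'\subset U_j'$ of generation $t$ with $P(F_j\mid v_j')\ge P(F_j\mid U_j')$. The configuration $F_j'=F_j\cap v_j'$, of generation $t$, then has weight at least
$$r_t^d\,(c\,n^{s/2}\Phi)^\beta\ \ge\ c\,n^{3d/2}r_\tau^d\,\Phi^\beta .$$
Also $\sum X(F_j')\subset B(z,(n+2d+2)r_\tau)$. So (11) follows from (10) and (8).

Thus (11) holds on at least half of $B(x,r_k)$. By (7), there is $c_d\in(0,1]$, depending only on $d$, such that
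$$|S(E)|\ \ge\ c_d\,r_k^d\min\{1,\ c\,n^{d/2}\gamma\Phi^\beta\}.$$
For $n\ge N(A,s,d)$, the right side is at least $\min\{c_d,2\gamma\}\,G$. Hence $\gamma\ge\min\{c_d,2\gamma\}$, and so $\gamma\ge c_d$. The proof is completed by letting $\delta\downarrow0$, as in Section 6. □

## 8. Examples and questions

1. Corollary 1.4 cannot be proved by finding a thick subset of each summand.

*Example* 8.1. A set of full Cantor measure with no uniformly perfect compact subset.

Let $E$ consist of the points of the middle-thirds Cantor set whose ternary expansions contain arbitrarily long runs of zeros. It has full measure. Let $K$ be a uniformly perfect compact subset of the Cantor set, and let $x=\max K$. For every small $r$ there is $y\in K$ with $cr\le x-y\le r$. At the first position where $x$ and $y$ differ, $x$ has the digit $2$, and this position is $\log_3(1/r)+O(1)$. So the runs of zeros in $x$ are bounded, and $K\not\subset E$.

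2. Outside the dynamical setting of Corollary 1.2, an upper bound on the measure of balls is not enough.

*Example* 8.2. An $s$-set that does not generate $\mathbb R$.

Let $0<s<1$. By Erdős and Volkmann [10], the line has a Borel subgroup whose dimension lies strictly between $s$ and $1$. It contains a compact $s$-set, and it carries a probability measure with $\mu(B(x,r))\le Cr^s$; see [18, Chap. 8]. All sums of subsets of this group are Lebesgue null. On the other hand, Theorem 1.5 shows that every $s$-set contained in a proper subgroup of $\mathbb R$ has lower density zero almost everywhere.

3. The number of summands in Theorem 1.1 must depend on $A$ as well as on $s$. Choose the digits in base $p^2$ independently and uniformly from $\{0,\dots,p-1\}$. The resulting measure is $\frac12$-regular. For $n\le p$, the $n$-fold sum of its support uses fewer than $p^2$ digits, so it is null. What is the correct order of $N(A,s)$?

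4. Theorem 1.1 has an additive form, resembling the Brunn–Minkowski inequality. Suppose that the $E_j$ are nonempty, ordered so that $a_j=\mu_j(E_j)^{1/s}$ is nonincreasing. Then
$$|E_1+\cdots+E_n|\ \ge\ \frac1N\sum_{j=N}^n\mu_j(E_j)^{1/s}.$$
Indeed, by (3), the sum of the $i^{\rm th}$ block of $N$ sets has measure at least $a_{iN}$. These bounds add up by the one-dimensional Brunn–Minkowski inequality.

5. We have not determined the optimal exponent for $d\ge2$. Suppose that a self-similar measure on $\mathbb R^d$ satisfies $|E_1+\cdots+E_n|\ge c\prod\mu(E_j)^{\beta/n}$. Then $\mu(K)\le C|K|^{1/\beta}$ for every convex set $K$. Is this condition also sufficient when $n$ is large? Corollary 1.2 gives a positive answer for $d=1$.

## References

[1] S. Astels, Cantor sets and numbers with restricted partial quotients, *Trans. Amer. Math. Soc.* **352** (2000), 133–170.

[2] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. **470**, Springer, 1975.

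[3] G. Brown, Symmetric Cantor measure, coin-tossing and sum sets, *Tohoku Math. J.* **62** (2010), 475–483.

[4] G. Brown, M. S. Keane, W. Moran, and C. E. M. Pearce, An inequality, with applications to Cantor measures and normal numbers, *Mathematika* **35** (1988), 87–94.

[5] G. Brown and W. Moran, Raikov systems and radicals in convolution measure algebras, *J. London Math. Soc.* **28** (1983), 531–542.

[6] G. Brown, W. Moran, and C. E. M. Pearce, Riesz products are basic measures, *J. London Math. Soc.* **30** (1984), 105–112.

[7] G. Brown and J. H. Williamson, Coin tossing and sum sets, *J. Austral. Math. Soc. Ser. A* **43** (1987), 211–219.

[8] C. Cabrelli, K. Hare, and U. Molter, Sums of Cantor sets yielding an interval, *J. Aust. Math. Soc.* **73** (2002), 405–418.

[9] R. Eldan, Thin shell implies spectral gap up to polylog via a stochastic localization scheme, *Geom. Funct. Anal.* **23** (2013), 532–569.

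[10] P. Erdős and B. Volkmann, Additive Gruppen mit vorgegebener Hausdorffscher Dimension, *J. Reine Angew. Math.* **221** (1966), 203–208.

[11] D.-J. Feng and Y.-F. Wu, On arithmetic sums of fractal sets in $\mathbb R^d$, *J. London Math. Soc.* **104** (2021), 35–65.

[12] F. Gonçalves and D. Radchenko, Sharp lower bounds for sumsets in hypercubes, arXiv:2607.01458.

[13] D. Hajela and P. Seymour, Counting points in hypercubes and convolution measure algebras, *Combinatorica* **5** (1985), 205–214.

[14] A. Käenmäki, T. Rajala, and V. Suomala, Existence of doubling measures via generalised nested cubes, *Proc. Amer. Math. Soc.* **140** (2012), 3275–3281.

[15] D. Kleinbock, E. Lindenstrauss, and B. Weiss, On fractal measures and Diophantine approximation, *Selecta Math.* **10** (2004), 479–523.

[16] S. D. Kominers, An improved bound for sumsets of thick compact sets via the Shapley–Folkman theorem, arXiv:2604.04889.

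[17] E. Lindenstrauss, D. Meiri, and Y. Peres, Entropy of convolutions on the circle, *Ann. of Math.* **149** (1999), 871–904.

[18] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge Univ. Press, 1995.

[19] R. M. Starr, Quasi-equilibria in markets with non-convex preferences, *Econometrica* **37** (1969), 25–38.

[20] F. Tyrrell, Sumsets of Ahlfors–David regular sets, arXiv:2609.19299.

[21] R. Wang, Current open questions in complete mixability, *Probab. Surv.* **12** (2015), 13–32.

[22] D. R. Woodall, A theorem on cubes, *Mathematika* **24** (1977), 60–62.
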